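\documentclass{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{para}{6pt}{6pt}{\upshape}{}{\upshape}{}{.5em}
  {\thmnumber{(#2)}}

\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{upright}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{para}
\newtheorem{ipg}[thm]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\adj}{\operatorname{adj}}
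\newcommand{\eR}{{}^{e}\!R}
\newcommand{\pows}[1]{[\![#1]\!]}
\newcommand{\pgref}[1]{\textup{(\ref{#1})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Torsion-free Frobenius twists]{Torsion-free Frobenius twists\\
  over one-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Over a Cohen--Macaulay local domain of prime characteristic and
  positive dimension, a finitely generated module is free if a
  sufficiently high Frobenius twist of it is maximal Cohen--Macaulay.
  Over complete intersections any twist will do. We show that this is
  false in general: for every prime $p$ and every $e\ge 1$ we construct
  a one-dimensional complete local domain of characteristic $p$ with a
  non-principal ideal whose $e$th twist is torsion-free. It follows
  that Frobenius need not be Tor-rigid over such a domain and, for odd
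  $p$, that Li's bound on the number of iterations is best possible in
  every positive dimension.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The Frobenius endomorphism provides tests for freeness and for finite
projective dimension. Most of these tests require a high iterate of the
endomorphism, and the subject of this paper is whether that requirement
is genuine.

Let $(R,\m)$ be a commutative noetherian local ring of prime
characteristic $p$. Write $\eR$ for $R$ regarded as an $R$-algebra
through the map $x\mapsto x^{p^e}$. The $e$th \emph{Frobenius twist} of
a finitely generated $R$-module $M$ is $\F^e(M)=\eR\otimes_RM$. By
theorems of Peskine and Szpiro~\cite{PS} and Herzog~\cite{Her}, the
projective dimension of $M$ is finite if and only if
\[
  \Tor_i^R(M,\eR)=0\quad\text{for all } i,e\ge 1 .
\]
Avramov and Miller~\cite{AM} proved that over a complete intersection it
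is enough to have vanishing for a single pair $(i,e)$. Over a
one-dimensional Cohen--Macaulay ring a single pair is enough provided
that $e$ is large. This goes back to Koh and Lee~\cite{KL}; see Miller's
survey \cite[sec.~7]{Mil}, which discusses the problem of testing with
an arbitrary iterate.

The corresponding test for freeness is due to Li~\cite[thm.~2.4]{Li}.
Assume that $R$ is Cohen--Macaulay of positive dimension, and let
$\kappa(R)$ be the least integer $i$ such that $\m^{[p^i]}$ lies in an
ideal generated by a system of parameters. If $M$ has a rank, then
\[
  \text{$\F^e(M)$ is maximal Cohen--Macaulay for some $e\ge\kappa(R)$}
  \ \Longrightarrow\ \text{$M$ is free.}
\]
Celikbas, Sadeghi, and Yao~\cite{CSY1,CSY2} extended this criterion to
generically free modules and to twists with coefficients, again for
large $e$. Some assumption on the generic behavior of $M$ is needed, as
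the module $R/(x)$ over $R=k\pows{x,y}/(x^2)$ has $\F^1(R/(x))=R$. On
the other hand, the assumption on $e$ is superfluous over complete
intersection domains; see Celikbas, Iyengar, Piepmeyer, and
Wiegand~\cite{CIPW}. To our knowledge it has remained open whether the
assumption on $e$ is ever needed, even over one-dimensional domains,
where maximal Cohen--Macaulay means torsion-free. The next result
settles this question. It is proved in \pgref{thm:main} and
\pgref{cor:domains}.

\begin{thmA}
  For every prime $p$ and every integer $e\ge1$ there is a
  one-dimensional complete local domain $R$ of characteristic $p$ with
  an ideal $I$, minimally generated by $p^e+2$ elements, such that
  $\F^e(I)$ is torsion-free.

  Over every algebraically closed field of characteristic $p$, such an
  ideal also exists in the local ring at a point of some rational curve.
\end{thmA}

Dao, Li, and Miller~\cite{DLM} showed that the theorem of Avramov and
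Miller does not extend to Gorenstein isolated singularities. Their
method rests on $p$-torsion in the Picard group of the punctured
spectrum, so it gives no information about one-dimensional domains. Our
rings show that Frobenius fails to be rigid there as well, and that it
fails against a cyclic module of finite length; see \pgref{thm:rigid}.

\begin{thmB}
  The ring $R$ and the ideal $I$ in Theorem~A can be chosen such that
  \[
    \Tor_1^R(R/I,\eR)=0\quad\text{and}\quad\Tor_2^R(R/I,\eR)\ne0 .
  \]
\end{thmB}

In Section~\ref{sec:rigid} we also compare the examples with Li's bound.
In odd characteristic they determine exactly where the criterion starts
to hold; see \pgref{thm:sharp}.

\begin{thmC}
  Let $p$ be an odd prime and let $d,e\ge1$ be integers. There is a
  $d$-dimensional Cohen--Macaulay complete local domain $S$ of
  characteristic $p$ with $\kappa(S)=e+1$ that has the following
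  property. For $i\ge1$, there is a non-free finitely generated
  $S$-module $M$ with $\F^i(M)$ maximal Cohen--Macaulay if and only if
  $i<\kappa(S)$.
\end{thmC}

The rings are subrings of $K\pows{t}$, where $K$ is a finite \'etale
algebra over a field. With $q=p^e$, their coefficient spaces are small
in degrees below $2q$ and equal to $K$ from degree $2q$ on. Such an
abrupt jump creates many relations among the $q$th powers of the
generators of an ideal. To account for them, we place in degree $q$ a
space that grows slowly under multiplication by the entries of a generic
matrix, but whose products with the $q$th powers of the columns give all
the new relations at once. The rings are not Gorenstein, and $I$ is not
a canonical module; Remark~\pgref{rmk:open} records what this leaves
open.

\section{Relations on Frobenius powers of a generic matrix}
\label{sec:generic}

\noindent
Throughout the paper $k$ is a field of characteristic $p>0$, and $e\ge1$
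is an integer. Set
\[
  q=p^e,\qquad u=q+1,\qquad r=q+2 .
\]
For a matrix or a vector $C$ over a ring of characteristic $p$, we write
$C^{[q]}$ for the result of raising each entry to the $q$th power. This
operation respects sums and products. If $M$ is the cokernel of $C$,
then $\F^e(M)$ is the cokernel of $C^{[q]}$. For a vector space $V$, the
symbol $V^j$ denotes the space of columns of length $j$ with entries
in $V$.

\begin{ipg}
  \label{setup}
  Set $\sigma=4^{q+1}r$, choose an integer $b\ge2$ with
  \[
    (1-\sigma^{-uq})^b<\tfrac12 ,
  \]
  and set $s=ub$. Let $W=(w_{ij})$ be a $u\times s$ matrix of
  indeterminates, and let $P=k[W]$ be the polynomial ring with its
  standard grading. Let $z=(z_1,\dots,z_u)$ be a row of further
  indeterminates. Consider the row of length $r$ and the $r\times s$
  matrix
  \[
    v=(z_1,\dots,z_u,-1)\qquad\text{and}\qquad
    A=\begin{pmatrix}W\\ zW\end{pmatrix}.
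  \]
  One has $vA=0$ and hence $v^{[q]}A^{[q]}=0$.

  Let $B$ be the $k$-subalgebra of $P[z]$ generated by the entries of
  $A$. It is graded, with these entries in degree $1$; we set $B_d=0$
  for $d<0$. With $k[z]_{\le d}$ denoting the polynomials of degree at
  most $d$, one has $B_d\subseteq P_d\cdot k[z]_{\le d}$.
\end{ipg}

The first step is to see that in low degrees the columns of $A^{[q]}$
generate all relations over $B$ among the entries of $v^{[q]}$.

\begin{lem}
  \label{lem:unit}
  Let $d<2q$. If $f\in B_d^{\,r}$ satisfies $v^{[q]}f=0$, then one has
  $f=A^{[q]}c$ for some $c\in B_{d-q}^{\,s}$.
\end{lem}

\begin{proof}[\bf Proof]
  The claim compares the kernel and the image of two $k$-linear maps,
  and both commute with field extension. Thus we may assume that $k$ is
  algebraically closed. Let $X$ be an $r\times s$ matrix of
  indeterminates with rows $X_1,\dots,X_r$, and set
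  \[
    Z=\{(\mu,\xi)\in k^{1\times r}\times k^{r\times s}\mid
    \mu\ne0\text{ and }\mu\xi=0\}.
  \]
  This is a vector bundle over $k^{1\times r}\setminus\{0\}$, so it is
  irreducible. Call a column $g=(g_1,\dots,g_r)$ of forms of degree $d$
  in $k[X]$ a \emph{solution} if
  \begin{equation}
    \tag{1}
    \sum_{i=1}^r\mu_i^q\,g_i(\xi)=0\quad\text{for all }(\mu,\xi)\in Z .
  \end{equation}
  Up to a scalar multiple of $\mu$, the points of $Z$ with $\mu_r\ne0$
  are exactly the specializations of $(v,A)$, and they are dense in $Z$.
  Hence $g$ is a solution if and only if $v^{[q]}g(A)=0$. In particular,
  one has $f=g(A)$ for some solution $g$.

  Grade $k[X]$ by $\mathbb{Z}^r$, with the entries of $X_i$ in degree
  $\varepsilon_i$, the $i$th standard basis vector. For every
  $\tau\in(k^\times)^r$, the set $Z$ is stable under multiplying each
  $\mu_i$ by $\tau_i^{-1}$ and the $i$th row $\xi_i$ of $\xi$ by
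  $\tau_i$. Therefore every solution is a sum of solutions in which each
  $g_i$ has degree $\lambda+q\varepsilon_i$, for one
  $\lambda\in\mathbb{Z}^r$ with $\sum_i\lambda_i=d-q$. It suffices to
  treat such a solution.

  If $\lambda_l<0$ holds for some $l$, then $g_i$ is zero for all
  $i\ne l$. This leaves $v_l^qg_l(A)=0$, whence $g(A)=0$.

  Assume now that $\lambda$ has no negative entry, and let $J$ be the
  set of indices $i$ with $\lambda_i>0$. The set $J$ has at most
  $d-q\le q-1$ elements, so at least three indices lie outside it. Write
  $X_J$ and $\xi_J$ for the rows with index in $J$. For $i\notin J$ the
  form $g_i$ involves only $X_i$ and $X_J$, and it has degree $q$ in
  $X_i$.

  For distinct indices $i,j\notin J$, apply $(1)$ with
  $\mu=\varepsilon_i-\varepsilon_j$ and $\xi_i=\xi_j$. As $(-1)^q=-1$
  holds in $k$, it follows that there is a single polynomial $G$ with
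  $g_i=G(X_i,X_J)$ for all $i\notin J$. For distinct indices
  $i,j,l\notin J$, apply $(1)$ with
  $\mu=\varepsilon_i+\varepsilon_j-\varepsilon_l$ and
  $\xi_l=\xi_i+\xi_j$. This shows that $G$ is additive in its first
  argument. It is also homogeneous of degree $q$ in that argument, so
  one has
  \[
    G(X_i,X_J)=\sum_{j=1}^s X_{ij}^q\,c_j(X_J)
  \]
  for forms $c_1,\dots,c_s$ of degree $\lambda$.

  The column $X^{[q]}c$ is a solution, so $g'=g-X^{[q]}c$ is one too.
  One has $g'_i=0$ for $i\notin J$, and for $i\in J$ the form $g'_i$
  involves only $X_J$. Fix an index $l\not\in J$. Arbitrary values of
  $\mu_i$ and $\xi_i$ for $i\in J$ extend to a point of $Z$: take
  $\mu_l=-1$ and $\xi_l=\sum_{i\in J}\mu_i\xi_i$, and let the remaining
  coordinates be zero. Thus $\sum_{i\in J}\mu_i^qg'_i(\xi_J)$ vanishes
  for all values of the $\mu_i$ and of $\xi_J$, which forces $g'=0$. Now
  one has $g(A)=A^{[q]}c(A)$, and the entries of $c(A)$ are in
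  $B_{d-q}$.
\end{proof}

Next we enlarge $B$ in the degrees from $q$ to $2q-1$.

\begin{ipg}
  \label{spaces}
  Cut $W$ into $b$ square blocks, each made of $u$ consecutive columns.
  Let $\Delta_1,\dots,\Delta_b$ be their determinants, and let $\fa$ be
  the ideal $(\Delta_1^q,\dots,\Delta_b^q)$ in $P$. The generators have
  degree $uq$ and involve disjoint sets of variables, so they form a
  regular sequence. Evaluating the Hilbert series of $P$ and $\fa$ at
  $\sigma^{-1}$, one gets
  \begin{equation}
    \tag{\ref{spaces}.1}\label{hilb}
    \begin{aligned}
      h&:=\sum_{i\ge0}\sigma^{-i}\dim_kP_i=(1-\sigma^{-1})^{-us},\\
      \sum_{i\ge0}\sigma^{-i}\dim_k\fa_i
      &=\bigl(1-(1-\sigma^{-uq})^b\bigr)h>\tfrac12h .
    \end{aligned}
  \end{equation}

  Let $a\ge uq$ be an integer. For $0\le j\le a$, let $Y_j$ be the
  $k$-span of $\sigma^{a-j}$ new indeterminates. Write $y$ for the
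  collection of all these indeterminates, and set $T=P[z,y]$. Consider
  the following subspaces of $T$:
  \[
    N=\bigoplus_{j=0}^aP_jY_j,\qquad
    L=\bigoplus_{j=0}^a\fa_{j+q}Y_j,\qquad
    V_d=B_d\oplus B_{d-q}N\quad\text{for }d<2q .
  \]
  The two summands of $V_d$ have degree $0$ and degree $1$ in $y$.
  Notice that one has $V_d=B_d$ for $d<q$ and $V_q=B_q\oplus N$.
\end{ipg}

\begin{lem}
  \label{lem:spaces}
  The following statements hold.
  \begin{enumerate}
  \item[\textup{(a)}] If $d+d'<2q$, then one has
    $V_dV_{d'}\subseteq V_{d+d'}$.
  \item[\textup{(b)}] If $d<2q$ and $f\in V_d^{\,r}$ satisfies
    $v^{[q]}f=0$, then one has $f=A^{[q]}c$ for some
    $c\in V_{d-q}^{\,s}$.
  \item[\textup{(c)}] There is an inclusion
    $L^u\subseteq W^{[q]}N^s$.
  \item[\textup{(d)}] If $a$ is sufficiently large, depending only on
    $q$ and $b$, then one has $r\dim_kV_d\le\dim_kL$ for all $d<2q$.
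  \end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
  (a) One of the degrees, say $d'$, is less than $q$. Then $V_{d'}$ is
  $B_{d'}$, and the inclusion follows from the definition.

  (b) Write $f=f'+f''$, where $f'$ has entries in $B_d$ and $f''$ has
  entries in $B_{d-q}N$. Comparison of degrees in $y$ gives
  $v^{[q]}f'=0=v^{[q]}f''$. Lemma~\pgref{lem:unit} applies to $f'$, so
  it remains to show that $f''$ is zero. The entries of $f''$ have
  degree at most $d-q<q$ in $z$, and they satisfy
  \[
    z_1^qf''_1+\dots+z_u^qf''_u=f''_r .
  \]
  In a monomial of $z_i^qf''_i$, the variable $z_i$ has exponent at
  least $q$ and the other variables $z_j$ have exponents less than $q$.
  In a monomial of $f''_r$ they all have exponents less than $q$. No two
  of the $r$ terms in the equation share a monomial, so all of them are
  zero.

  (c) The space $L$ is spanned by elements $\Delta_i^qg\eta$ with
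  $\eta\in Y_j$ and $g\in P_{j+q-uq}$. Let $W_i$ be the block with
  determinant $\Delta_i$, and let $E$ be the $u\times u$ identity
  matrix. One has
  \[
    \Delta_i^qg\eta\,E=W_i^{[q]}\cdot(\adj W_i)^{[q]}g\eta .
  \]
  The entries of $(\adj W_i)^{[q]}$ have degree $(u-1)q$, so those of
  $(\adj W_i)^{[q]}g\eta$ belong to $P_jY_j\subseteq N$.

  (d) For $0\le i<q$ one has
  $\dim_kk[z]_{\le i}=\binom{u+i}{i}\le4^q$, and $B_iN$ is contained in
  $k[z]_{\le i}\cdot\bigoplus_jP_{j+i}Y_j$. This gives
  \[
    r\dim_kB_iN\ \le\ r4^q\sum_{j=0}^a\sigma^{a-j}\dim_kP_{j+i}
    \ \le\ r4^q\sigma^{a+i}h\ \le\ \tfrac14\sigma^{a+q}h ,
  \]
  where the last step uses the definition of $\sigma$. For $d<2q$ the
  dimension of $B_d$ is at most $\binom{u+d}{d}\dim_kP_d$, which does
  not depend on $a$. For large $a$ one therefore has
  $r\dim_kB_d\le\frac14\sigma^{a+q}h$, and hence
  \[
    r\dim_kV_d\le\tfrac12\sigma^{a+q}h\quad\text{for all }d<2q .
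  \]
  On the other hand, $\fa_i$ is zero for $i<q$, so there is an equality
  \[
    \dim_kL=\sigma^{a+q}\sum_{i=0}^{a+q}\sigma^{-i}\dim_k\fa_i .
  \]
  By \eqref{hilb} the sum exceeds $\frac12h$ for large $a$.
\end{proof}

\section{An ideal with a torsion-free Frobenius twist}
\label{sec:main}

\noindent
From now on $a$ is fixed so that Lemma~\pgref{lem:spaces}(d) holds, and
we set $n=\dim_kL$. This number is determined by the Hilbert series of
$\fa$, so it is the same for all fields $k$ of characteristic $p$. For
$d<2q$ set
\[
  U_d=v_1^qV_d+\dots+v_r^qV_d\ \subseteq\ T .
\]
This space has dimension at most $n$, and it contains $V_d$ because
$v_r$ is $-1$.

The proof of the next lemma is the classical argument that general
points impose independent conditions on a space of polynomials.

\begin{lem}
  \label{lem:points}
  Assume that $k$ is infinite, and let $K$ be an \'etale $k$-algebra of
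  dimension $n$. There is a homomorphism of $k$-algebras
  $\pi\colon T\to K$ such that
  \begin{enumerate}
  \item[\textup{(a)}] the restriction of $\pi$ to $U_d$ is injective for
    every $d<2q$;
  \item[\textup{(b)}] one has $\pi(L)=K$;
  \item[\textup{(c)}] the element $\pi(w_{11})$ is a unit.
  \end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
  A homomorphism $T\to K$ is an arbitrary choice of images for the
  variables, so the homomorphisms are the $k$-points of an affine space.
  Each of the finitely many conditions requires a matrix of polynomial
  functions on that space to have maximal rank; for (c) it is the matrix
  of multiplication by $\pi(w_{11})$. As $k$ is infinite, it suffices to
  show that each condition can be satisfied over the algebraic closure
  of $k$. Thus we may assume that $k$ is algebraically closed. Then $K$
  is $k^n$, and $\pi$ is evaluation at $n$ points.

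  Condition (c) is clearly satisfied by some choice of points. Let $U$
  be a subspace of $T$ of dimension at most $n$, and choose the points
  one at a time. Whenever some non-zero polynomial in $U$ vanishes at
  all the points chosen so far, pick the next point outside its zero
  set. After $n$ steps, evaluation is injective on $U$. Taking $U=U_d$
  gives (a), and taking $U=L$ gives (b).
\end{proof}

\begin{ipg}
  \label{ring}
  Let $k$, $K$, and $\pi$ be as in Lemma~\pgref{lem:points}. Set
  $R_d=\pi(V_d)$ for $d<2q$ and $R_d=K$ for $d\ge2q$, and consider
  \[
    R=\Bigl\{\,\sum_{d\ge0}c_dt^d\in K\pows{t}\ \Big|\
    c_d\in R_d\text{ for all }d\,\Bigr\}.
  \]
  By Lemma~\pgref{lem:spaces}(a) this is a $k$-subalgebra of
  $K\pows{t}$. It lies between $k\pows{t^{2q}}$ and $K\pows{t}$, so it
  is a finitely generated free module over $k\pows{t^{2q}}$. As $R_0$ is
  $k$, it follows that $R$ is a one-dimensional complete local ring with
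  maximal ideal $\m=R\cap tK\pows{t}$ and residue field $k$. It is
  reduced, and it is a domain if $K$ is a field.

  Let $I$ be the ideal of $R$ generated by the entries of the row
  $t^{2q}\pi(v)$. It contains $t^{2q}$, so it is $\m$-primary. Denote by
  $C$ the $r\times s$ matrix $t\pi(A)$; its entries belong to $\m$.
\end{ipg}

The first part of Theorem~A is a consequence of the following statement.

\begin{thm}
  \label{thm:main}
  For the ring $R$ and the ideal $I$ in \pgref{ring}, the natural map
  $\F^e(I)\to I^{[q]}$ is an isomorphism, and
  \[
    R^s\xrightarrow{\ C^{[q]}\ }R^r\longrightarrow I^{[q]}
    \longrightarrow0
  \]
  is a minimal free presentation. In particular, $\F^e(I)$ is
  torsion-free and $I$ is minimally generated by $r=q+2$ elements.
\end{thm}

\begin{proof}[\bf Proof]
  The ideal $I^{[q]}$ is generated by the entries of
  $t^{2q^2}\pi(v)^{[q]}$, and the module of relations among them is
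  \[
    \Omega=\{f\in R^r\mid\pi(v)^{[q]}f=0\}.
  \]
  We first show that $\Omega$ equals $C^{[q]}R^s$. The equality
  $v^{[q]}A^{[q]}=0$ gives one inclusion. For the other, note that
  $C^{[q]}$ is $t^q\pi(A)^{[q]}$, so we may argue one power of $t$ at a
  time. It suffices to prove that every $f\in R_d^{\,r}$ with
  $\pi(v)^{[q]}f=0$ belongs to $\pi(A)^{[q]}R_{d-q}^{\,s}$.

  Assume first that $d<2q$, and write $f=\pi(g)$ with $g\in V_d^{\,r}$.
  The element $v^{[q]}g$ lies in $U_d$ and is killed by $\pi$, so it is
  zero by \pgref{lem:points}(a). Lemma~\pgref{lem:spaces}(b) now yields
  $g\in A^{[q]}V_{d-q}^{\,s}$, and one applies $\pi$.

  Assume next that $d\ge2q$. As $v_r$ is $-1$, a column $f\in K^r$ with
  $\pi(v)^{[q]}f=0$ is determined by its first $u$ entries. The first
  $u$ rows of $A$ form the matrix $W$, so it is enough to show that
  $\pi(W)^{[q]}R_{d-q}^{\,s}$ is all of $K^u$. The space $R_{d-q}$
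  contains $\pi(w_{11}^{d-2q}N)$. Indeed, for $d-q<2q$ one has
  $w_{11}^{d-2q}N\subseteq B_{d-2q}N\subseteq V_{d-q}$, and otherwise
  $R_{d-q}$ is $K$. Consequently, one has
  \[
    \pi(W)^{[q]}R_{d-q}^{\,s}
    \ \supseteq\ \pi(w_{11})^{d-2q}\,\pi(W^{[q]}N^s)
    \ \supseteq\ \pi(w_{11})^{d-2q}\,\pi(L)^u
    \ =\ K^u .
  \]
  The second inclusion is Lemma~\pgref{lem:spaces}(c), and the equality
  comes from parts (b) and (c) of Lemma~\pgref{lem:points}. This proves
  $\Omega=C^{[q]}R^s$.

  The columns of $C$ are relations among the $r$ generators of $I$.
  Hence there are surjections
  \[
    R^r/C^{[q]}R^s\longrightarrow\F^e(I)\longrightarrow
    I^{[q]}\cong R^r/\Omega ,
  \]
  and we have just seen that the composite is bijective. Thus both maps
  are isomorphisms. The entries of $C^{[q]}$ are in $\m$, so $\F^e(I)$
  is minimally generated by $r$ elements, and therefore so is $I$.

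  Finally, let $c\in R^s$ satisfy $C^{[q]}c=0$, and let $c'\in k^s$ be
  its constant term. The coefficient of $t^q$ in the first row gives
  $\pi(\sum_jc'_jw_{1j}^q)=0$. Since $\pi$ is injective on $V_q$, one
  gets $c'=0$. The presentation is therefore minimal.
\end{proof}

To finish the proof of Theorem~A, it remains to pass to domains.

\begin{cor}
  \label{cor:domains}
  There is a one-dimensional local domain $R$ of characteristic $p$ with
  an ideal $I$, minimally generated by $q+2$ elements, such that
  $\F^e(I)$ is torsion-free. One can take $R$ to be complete.
  Alternatively, one can take $R$ to be the local ring at a point of a
  rational curve over any given algebraically closed field of
  characteristic $p$.
\end{cor}

\begin{proof}[\bf Proof]
  For a complete domain, apply Theorem~\pgref{thm:main} with
  $k=\mathbb{F}_p(x)$ and $K=\mathbb{F}_{p^n}(x)$.

  Now let $k$ be algebraically closed, and let $R$ and $I$ be
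  constructed from $K=k^n$. Choose a polynomial $\theta\in k[x]$ of
  degree $n$ with distinct roots. The $\theta$-adic completion of $k[x]$
  may be identified with $K\pows{t}$ in such a way that $\theta$
  corresponds to $t$. The ring $D=k[x]\cap R$ contains
  $\theta^{2q}k[x]$, so it has finite codimension in $k[x]$; it is the
  coordinate ring of a rational curve. For every $j\ge2q$ one has
  \[
    D/\theta^jk[x]\ \cong\ R/t^jK\pows{t},
  \]
  so $R$ is the completion of the localization $R'$ of $D$ at
  $D\cap\m$. As $I$ is $\m$-primary, it equals $I'R$ for the ideal
  $I'=I\cap R'$. Frobenius twists commute with base change, and $R$ is
  faithfully flat over $R'$. Therefore $\F^e(I')\to I'^{[q]}$ is an
  isomorphism, and $I'$ is minimally generated by $q+2$ elements.
\end{proof}

\section{Rigidity and the number of iterations}
\label{sec:rigid}

\noindent
In this section $R$, $I$, and $C$ are as in \pgref{ring}, and we assume
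that $K$ is a field. We begin with Theorem~B.

\begin{thm}
  \label{thm:rigid}
  One has $\Tor_1^R(R/I,\eR)=0$ and $\Tor_2^R(R/I,\eR)\ne0$.
\end{thm}

\begin{proof}[\bf Proof]
  The first module is the kernel of $\F^e(I)\to I^{[q]}$, so it is zero
  by Theorem~\pgref{thm:main}.

  Let $G$ be a minimal free resolution of $I$. The second module is the
  first homology of the complex $\F^e(G)$; assume that it vanishes. Then
  the kernel of the map $\F^e(G_1)\to\F^e(G_0)$ is contained in
  $\m^{[q]}\F^e(G_1)$. In particular, this map is a minimal presentation
  of $\F^e(I)$. Minimal presentations are unique up to isomorphism, so
  Theorem~\pgref{thm:main} shows that the kernel of $C^{[q]}$ is
  contained in $\m^{[q]}R^s$. We exhibit an element of the kernel that
  contradicts this.

  Let $\delta\in P_u^{\,s}$ be the column whose first $u+1$ entries are
  the signed maximal minors of the first $u+1$ columns of $W$, and whose
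  other entries are zero. One has $W\delta=0$ and hence $A\delta=0$.
  Choose one of the variables $\eta$ that span $Y_{uq}$. The entries of
  $\eta\delta^{[q]}$ lie in $P_{uq}Y_{uq}\subseteq N$, so
  $t^q\pi(\eta\delta^{[q]})$ is an element of $R^s$, and it is killed by
  $C^{[q]}$.

  As $R_0$ is $k$ and $R_1$ is $\pi(B_1)$, the coefficient of $t^q$ in
  any element of $\m^{[q]}$ belongs to $\pi(B_q)$. The map $\pi$ is
  injective on $V_q=B_q\oplus N$, and $\eta\delta_1^q$ is a non-zero
  element of $N$. Thus $t^q\pi(\eta\delta_1^q)$ is not in $\m^{[q]}$.
\end{proof}

Over a complete intersection of dimension $d$, Miller~\cite{Mil2} proved
that a module $X$ of finite length has finite projective dimension if
and only if the equality $\ell(\F^e(X))=p^{ed}\ell(X)$ holds. This test,
too, fails over $R$.

\begin{cor}
  For every non-zero element $x\in\m$, the module $X=I/xI$ has finite
  length and infinite projective dimension, and one has
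  $\ell(\F^e(X))=q\,\ell(X)$.
\end{cor}

\begin{proof}[\bf Proof]
  The modules $I$ and $\F^e(I)$ are torsion-free of rank one, and
  $\F^e(X)$ is $\F^e(I)/x^q\F^e(I)$. Hence one has
  \[
    \ell(\F^e(X))=\ell(R/x^qR)=q\,\ell(R/xR)=q\,\ell(X).
  \]
  The module $I$ is maximal Cohen--Macaulay and not free, so it has
  infinite projective dimension. As $x$ is regular on $I$, the same
  holds for $X$.
\end{proof}

\begin{ipg}
  \label{Li}
  For completeness we recall why Li's criterion \cite[thm.~2.4]{Li}
  holds over a Cohen--Macaulay local domain $(S,\n)$. Let $\mathbf{x}$
  be a system of parameters with $\n^{[p^i]}\subseteq(\mathbf{x})$, and
  let $M$ be a module of rank $\rho$ that is minimally generated by
  $\nu$ elements. The module $\F^i(M)/\mathbf{x}\F^i(M)$ is free of rank
  $\nu$ over $S/(\mathbf{x})$. If $\F^i(M)$ is maximal Cohen--Macaulay,
  then this module also has length $\rho\,\ell(S/(\mathbf{x}))$. In that
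  case one has $\nu=\rho$, so $M$ is free.
\end{ipg}

Theorem~C is the last assertion of the following theorem.

\begin{thm}
  \label{thm:sharp}
  Let $d\ge1$, and set $S=R\pows{x_2,\dots,x_d}$. This is a
  $d$-dimensional Cohen--Macaulay complete local domain. For every $i$
  with $1\le i\le e$, there is a non-free finitely generated $S$-module
  $M$ such that $\F^i(M)$ is maximal Cohen--Macaulay. If $p$ is odd,
  then one has $\kappa(S)=e+1$, and there is no such module for $i>e$.
\end{thm}

\begin{proof}[\bf Proof]
  For $1\le i\le e$ set $M=S\otimes_R\F^{e-i}(I)$. This module has rank
  one and is minimally generated by $r>1$ elements, so it is not free.
  By Theorem~\pgref{thm:main} the module
  $\F^i(M)\cong S\otimes_R\F^e(I)$ is maximal Cohen--Macaulay. In view
  of \pgref{Li}, this also shows that $\kappa(S)$ exceeds $e$.

  Set $x_1=\pi(w_{11})t$; it is an element of $\m$. As $\pi(w_{11})$ is
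  a unit in $K$, one has
  \begin{equation}
    \tag{\ref{thm:sharp}.1}\label{loewy}
    \m^{2q+1}\ \subseteq\ t^{2q+1}K\pows{t}
    \ =\ x_1t^{2q}K\pows{t}\ \subseteq\ x_1R .
  \end{equation}
  For odd $p$ one has $pq\ge2q+1$, so the ideal $(x_1,\dots,x_d)$
  contains $\n^{[pq]}$, where $\n$ is the maximal ideal of $S$. This
  gives $\kappa(S)=e+1$, and \pgref{Li} applies to every $i>e$.
\end{proof}

For $p=2$ the same argument gives $e+1\le\kappa(S)\le e+2$.

\begin{rmk}
  \label{rmk:open}
  By \eqref{loewy} the image of $Kt^{2q}$ in $R/x_1R$ lies in the socle.
  This image has dimension $n-\dim_kV_{2q-1}$, and by
  Lemma~\pgref{lem:spaces}(d) that is at least
  $(r-1)\dim_kV_{2q-1}>r$. Thus the type of $R$ is larger than the
  number of generators of $I$. In particular, $R$ is not Gorenstein and
  $I$ is not a canonical module.

  Two related questions are therefore not answered by our examples. One
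  is whether the bound on $e$ can be dropped from Li's Gorenstein
  criterion \cite[cor.~2.6]{Li}, which is the freeness criterion applied
  to the canonical module. The other, also from \cite{Li}, is whether
  every module of finite length over a Gorenstein ring is rigid against
  Frobenius.
\end{rmk}

\end{document}
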